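\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\Eff}{\mathrm{Eff}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fV}{\mathfrak V}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fY}{\mathfrak Y}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\sJ}{\mathsf J}
\newcommand{\IY}{\bar I_\mu Y}

\begin{document}
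\title{A short proof of the mirror theorem without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Jun Wang's theorem that the big $I$-function of any smooth complete intersection in a proper toric Deligne--Mumford stack lies on Givental's Lagrangian cone. We use one moduli space, which parametrizes quasimaps from rational curves with a vector field. It is proper because differentiation along the vector field turns its quasimaps into stable maps. One fixed locus in it gives the $I$-function, and one divisor gives the $J$-function.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A genus zero mirror theorem says that an explicit hypergeometric series lies on the Lagrangian cone of a target $Y$. For a complete intersection in a toric variety or stack, the classical proof applies torus localization to a twisted theory of the ambient space and then passes to $Y$ by the quantum Lefschetz principle \cite{Gi98,CG,CCIT15,CCK}. The second step needs the defining bundle to be convex. For orbifolds it can fail even when the bundle is positive \cite{Fail}.

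Wang \cite{Wang} proved the mirror theorem with no convexity hypothesis. The purpose of this paper is to give a simpler proof of his theorem, in the same generality.

\subsection{Main results and ideas of proof}
\subsubsection{Big $I$-function}\label{sec:I}
Let $G=(\C^*)^k$ act on $W=\bigoplus_{\rho\in[n]}\C_\rho$. Let $\theta$ be a character such that $W^{ss}=W^s$ and $X=[W^{ss}/G]$ is proper. Let $s_1,\dots,s_c$ be polynomials on $W$ of weights $\tau_1,\dots,\tau_c$ which cut out an irreducible complete intersection $AY$ with $AY^{ss}$ smooth. Put
\[
Y=[AY^{ss}/G]\ \subset\ \fY=[AY/G].
\]
A character $\chi$ defines a line bundle $L_\chi$, and we write $D_\chi=c_1(L_\chi)$. For a degree $\beta$ we write $\beta_\chi=\beta(L_\chi)\in\Q$. The standard characters of $G$ are $\pi_1,\dots,\pi_k$, and $p_j=D_{\pi_j}$. The monoid $\Eff=\Eff(W,G,\theta)$ of effective degrees is recalled in \S\ref{sec:qmap}.

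For $\beta\in\Eff$ set
\[
g_\beta=\big(e^{2\pi\sqrt{-1}\beta_{\pi_j}}\big)_{j}\in G,\qquad
Z_\beta=\bigoplus_{\rho:\ \beta_\rho\in\Z_{\ge0}}\C_\rho\subset W,\qquad
E_{\ge0}=\bigoplus_{b:\ \beta_{\tau_b}\in\Z_{\ge0}}L_{\tau_b},
\]
and let $Z^{ss}_\beta=Z_\beta\cap W^{ss}$ and $Y^{ss}_\beta=Z_\beta\cap AY^{ss}$. The weight $\chi$ of any monomial on $Z_\beta$ has $\beta_\chi\in\Z_{\ge0}$. So $s_b$ vanishes on $Z_\beta$ unless $L_{\tau_b}$ occurs in $E_{\ge0}$, and $Y_\beta^{ss}$ is the zero scheme of the section $s_{\ge0}$ of $E_{\ge0}$ formed by the remaining $s_b$. The localized top Chern class \cite[\S14.1]{Fu} of this section gives
\[
\xi_\beta=i_*\,s^!_{E_{\ge0},\mathrm{loc}}\big[Z_\beta^{ss}/(G/\langle g_\beta^{-1}\rangle)\big]\ \in H^*(\bar I_{g_\beta^{-1}}Y,\Q),
\]
where $i$ is the inclusion of the zero locus in the $g_\beta^{-1}$-sector of the rigidified inertia stack $\IY$. With products taken over integers $d$, put
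\[
\Gamma_\chi=\frac{\prod_{0\le d<\beta_\chi}\big(D_\chi+(\beta_\chi-d)z\big)}{\prod_{\beta_\chi<d<0}\big(D_\chi+(\beta_\chi-d)z\big)},
\qquad
\mathbb I_\beta(z)=\frac{\prod_b\Gamma_{\tau_b}}{\prod_\rho\Gamma_\rho}\;\xi_\beta .
\]
In particular $\mathbb I_0=\one$. Given polynomials $u_1,\dots,u_l$ in $k$ variables, the \emph{big $I$-function} \cite{CK,Wang} is
\begin{equation}\label{eq:I}
\mathbb I(q,t,z)=\sum_{\beta\in\Eff}q^\beta\exp\Big(\frac1z\sum_{i=1}^l t_i\,u_i(p_1+\beta_{\pi_1}z,\dots,p_k+\beta_{\pi_k}z)\Big)\,\mathbb I_\beta(z).
\end{equation}

No odd class occurs below, so we let $H$ be the even part of $H^*(\IY,\Q)$. Let $\cH_+=H[z][[q,t]]$, and let $\cH_+^0$ consist of the series that vanish at $q=t=0$. For $\mathbf t\in\cH^0_+$ define
\[
J(q,\mathbf t,z)=\one+\frac{\mathbf t(z)}z+\sum_{\beta,m,\alpha}\frac{q^\beta}{m!}\,\phi^\alpha\Big\langle\mathbf t(-\bar\psi_1),\dots,\mathbf t(-\bar\psi_m),\frac{\phi_\alpha}{z(z-\bar\psi_\star)}\Big\rangle_{0,m+1,\beta}.
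\]
The series $-zJ(q,\mathbf t,-z)$ are, by definition, points of the Lagrangian cone of $Y$.

\begin{theorem}[Main Theorem; {\cite[Theorem 1.1]{Wang}}]\label{thm:main}
The series $-z\mathbb I(q,t,-z)$ lies on the Lagrangian cone of $Y$. More precisely, let $\mu=[z\mathbb I(q,t,z)-z\one]_+$ be the truncation to nonnegative powers of $z$. Then
\[
\mathbb I(q,t,z)=J(q,\mu,z).
\]
\end{theorem}

\subsubsection{Sketch of the proof of the main theorem}
We do not aim at the descendant insertions $\mu(-\bar\psi)$ directly. Let $\sJ(h)=J(q,h,z)$ be the $J$-function with an input $h=\sum h^\alpha\phi_\alpha$ that does not depend on $z$. It is a power series in $q$ and the $h^\alpha$. For $\kappa\in\cH_+^0$, let $\sJ(\kappa)$ be the result of substituting $h^\alpha=\kappa^\alpha(q,t,z)$. Here the $z$ in $\kappa$ is a scalar, and it is not replaced by $-\bar\psi$.

\begin{theorem}\label{thm:kappa}
There is $\kappa\in\cH_+^0$ such that $\mathbb I(q,t,z)=\sJ(\kappa)$.
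\end{theorem}

Theorem \ref{thm:main} follows from this by Taylor's formula, and the variables $t$ are handled by the divisor equation. So the geometric content is Theorem \ref{thm:kappa} at $t=0$.

Consider quasimaps $f$ from rational curves with one marking $\star$ and a vector field $v$ that vanishes twice at $\star$. We allow base points only where $v\neq0$. The derivatives of $f$ along $v$ then have no common base point, and for this reason the moduli space $M_\beta$ is proper. Scale $v$ by $\C^*$, and let $\kappa_\beta\in H[z]$ be the equivariant push-forward of $[M_\beta]^\vir$ to $\IY$.

The leading coefficient $\sigma$ of $v$ at $\star$ is a section of a line bundle of class $\bar\psi_\star-z$. Where $\sigma\neq0$, the quasimap is a tuple of polynomials up to translation, and localization gives $z\mathbb I_\beta$. Where $\sigma=0$, it is a stable map to $Y$ with objects of other spaces $M_{\beta_i}$ attached. Dividing by $\bar\psi_\star-z$ gives
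\begin{equation}\label{eq:key}
z\mathbb I_\beta=\kappa_\beta+\sum_{m\ge0}\ \sum_{\substack{\beta_0+\dots+\beta_m=\beta\\ \beta_1,\dots,\beta_m\ne0}}\ \sum_\alpha\frac{\phi^\alpha}{m!}\Big\langle\kappa_{\beta_1},\dots,\kappa_{\beta_m},\frac{\phi_\alpha}{z-\bar\psi_\star}\Big\rangle_{0,m+1,\beta_0}
\end{equation}
for $\beta\ne0$. This is the coefficient of $q^\beta$ in $z\mathbb I(q,0,z)=z\sJ(\sum q^\beta\kappa_\beta)$.

\begin{remark}
Wang \cite{Wang} uses two master spaces, built from root stacks of a $\PP^1$-bundle over $Y$. He localizes on each by a sum over decorated graphs and matches the two resulting recursions. The case $t=0$ also follows from Zhou's wall-crossing theorem \cite{Zhou} together with Webb's computation of the $I$-function \cite{Webb}. Zhou's theorem covers all genera and all GIT targets. Its proof blows up the stack of curves to entangle the rational tails, checks the valuative criterion for a master space, and crosses the walls one at a time. The proof below uses no root construction on the target, no blow-up, no valuative criterion, no sum over localization graphs and no comparison of recursions.
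\end{remark}

\begin{remark}
The closest earlier work is Woodward's \cite{Wo}. The space $M_\beta$ is a version, for the possibly singular affine variety $AY$, of his moduli of affine gauged maps, with $v$ inverse to his scaling form. The series $\kappa$ corresponds to his equivariant quantum Kirwan map, and Theorem \ref{thm:kappa} has the form of his localized adiabatic limit theorem \cite[Part I, Theorem 1.6]{Wo}. That theorem concerns smooth $G$-varieties and reaches complete intersections through Euler twists. It is derived from a further moduli space of scaled gauged maps, whose properness is the subject of \cite{GSW}. The shape of the boundary in \S\ref{sec:curves} goes back to the scaled curves of Ziltener and Ma'u--Woodward \cite{MW}, and the description by vector fields is Zahariuc's \cite{Za}. Zhou's formula for the left-most chamber \cite{Zhou} is an analogue of \eqref{eq:key} with only the term $m=0$.

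The computation in \S\ref{sec:loc} is the usual one for stacky loop spaces \cite{CCK,Wang,Webb}. The formal argument in \S\ref{sec:proof} is a form of the invariance of the cone under differential operators \cite{CG,Gi15,IK}. As far as we know, two steps are new: the proof of properness by derivatives, and the derivation of \eqref{eq:key} from one divisor on $M_\beta$ itself.
\end{remark}

\subsection{Outline}
In \S\ref{sec:back} we state the foundational results that we use. None of them is a mirror theorem or a wall-crossing formula. In \S\ref{sec:curves} we compute the divisor $\sigma=0$ on the stack of curves with a vector field. In \S\ref{sec:master} we construct $M_\beta$ and localize on the complement of that divisor. In \S\ref{sec:rel} we prove \eqref{eq:key} and both theorems. In \S\ref{sec:ex} we check the orbifold factors in an example.

\medskip
\noindent\textbf{Notation.} We work over $\C$, and Chow groups have rational coefficients. Twisted curves are balanced, and their marked gerbes are not trivialized. A special point is a node or a marking. We write $\PP_{a,1}$ for $\PP^1$, with affine coordinate $x$, twisted to order $a$ at $\infty$. Its line bundles are $\cO(e\cdot\infty)$ with $e\in\frac1a\Z$. The monomials $x^d$ with $0\le d\le e$ form a basis of $H^0(\cO(e\cdot\infty))$, and those with $e<d<0$ form a basis of $H^1(\cO(e\cdot\infty))$.

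\section{Background on quasimaps}\label{sec:back}

\subsection{Quasimaps and their degrees}\label{sec:qmap}
A map $f:C\to[W/G]$ consists of $k$ line bundles on $C$, which determine a line bundle $f^*L_\chi$ for each $\chi$, and of sections $f_\rho$ of $f^*L_\rho$. Its degree is given by $\beta_\chi=\deg f^*L_\chi$. A \emph{quasimap} to $X$ is a representable map from a twisted curve to $[W/G]$ which sends all but finitely many points, and all special points, into $X$. The exceptions are its base points. It is a quasimap to $Y$ if all $s_b(f)$ vanish. The monoid $\Eff$ is generated by the degrees of quasimaps to $X$.\footnote{Allowing base points at special points would only add degrees that contribute zero to both sides of Theorem \ref{thm:main}. Indeed, any $w\in Z^{ss}_\beta$ gives a quasimap $(w_\rho x^{\beta_\rho})_\rho$ of degree $\beta$ in our sense.}

A point $w\in W$ is semistable if and only if $\theta$ lies in the cone spanned by its \emph{support} $\{\rho:w_\rho\ne0\}$.

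\begin{lemma}\label{lem:finite}
Every nonzero $\beta\in\Eff$ has $\beta_\theta>0$. Only finitely many $\beta\in\Eff$ have $\beta_\theta$ below a given bound.
\end{lemma}
\begin{proof}
It suffices to treat degrees of quasimaps from irreducible curves. Among the $\rho$ with $f_\rho\not\equiv0$, take a minimal set whose cone contains $\theta$. Then $\theta$ is a combination of these $\rho$ with positive coefficients, and each has $\beta_\rho\ge0$. They span the rational characters, since semistable points have finite stabilizers. So $\beta$ is bounded by a constant times $\beta_\theta$. Its denominators are bounded in terms of the stabilizers of $X$.
\end{proof}

The representation $W^{\oplus(N+1)}$ has the same set of weights as $W$. Hence
\[
X_N=[(W^{\oplus(N+1)})^{ss}/G]
\]
is again a proper Deligne--Mumford stack, and a power of $L_\theta$ descends to an ample bundle on its coarse space.

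\subsection{Moduli spaces and virtual classes}
We use the following standard results.

\begin{itemize}
\item[(V1)] Twisted stable maps of fixed genus, number of markings and degree to a proper Deligne--Mumford stack with projective coarse space form a proper Deligne--Mumford stack \cite{AV}. In genus zero we denote it by $\cK_{0,m}(-,\beta)$.

\item[(V2)] The stack $\fM^\tw_{0,m}$ of twisted curves is smooth, and it is flat of relative dimension zero over the stack $\fM_{0,m}$ of prestable curves. At a node of index $r$, the smoothing parameter of the coarse curve is the $r$-th power of that of the twisted curve \cite{Ol}.

\item[(V3)] The stack of all genus zero $m$-pointed quasimaps to $Y$ is algebraic and locally of finite type. Relative to $\fM^\tw_{0,m}$ it has an obstruction theory dual to $R\pi_*f^*\mathbb T$, where
\[
\mathbb T=\Big[\mathfrak g\otimes\cO\longrightarrow\bigoplus_\rho L_\rho\xrightarrow{\ ds\ }\bigoplus_bL_{\tau_b}\Big]
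\]
is the tangent complex of $\fY$, in degrees $-1,0,1$ \cite[\S\S2.4.1, 2.4.5]{CCK}. No stability is needed for it to be perfect: on each fibre $f^*\mathbb T$ has no cohomology in degree $-1$ and torsion cohomology in degree $1$.

\item[(V4)] A morphism $\nu$ of Deligne--Mumford type with a perfect relative obstruction theory defines a virtual pull-back $\nu^!$, also after any base change. It commutes with Chern classes and finite push-forward, and it is functorial for compatible obstruction theories \cite[\S4]{Ma}. This applies to Artin stacks of finite type with affine stabilizers, with the Chow groups of \cite{Kr}.

\item[(V5)] Let $M$ be a Deligne--Mumford stack with a $\C^*$-action, an equivariant perfect obstruction theory, and an equivariant closed embedding in a smooth Deligne--Mumford stack with the resolution property. Let $F$ be the fixed locus. Then $[M]^\vir$ is the push-forward of $[F]^\vir/e(N^\vir)$ in $A_*^{\C^*}(M)[z^{-1}]$. Properness is not needed \cite{GP,CKL}.
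\end{itemize}

\subsection{Gromov--Witten invariants}\label{sec:GW}
Our conventions agree with \cite{CCK,Wang}. Let $\mathbf r$ be the order of the band on $\IY$, and let $\iota$ be the involution that inverts the band. The bases $\phi_\alpha$ and $\phi^\alpha$ of $H$ are dual for the pairing $\int_{\IY}\mathbf r^{-1}\phi\cdot\iota^*\phi'$. Brackets are integrals over $[\cK_{0,m}(Y,\beta)]^\vir$, and they are zero in the unstable cases. The class $\bar\psi_i$ comes from the cotangent line of the coarse curve. For an evaluation map $ev$ and a cycle $\gamma$, put
\[
\widetilde{ev}_*\gamma=\iota_*(\mathbf r\cdot ev_*\gamma)=\sum_\alpha\phi^\alpha\int_\gamma ev^*\phi_\alpha .
\]

Let $\bullet_h$ be the big quantum product. Define $S_h(\phi)=z\partial_\phi\sJ(h)$, extended linearly over $z,q,t$. Let $\vartheta_j$ be the derivation with $\vartheta_jq^\beta=\beta_{\pi_j}q^\beta$. The string equation, the topological recursion relation and the divisor equation \cite{AGV,Ts} give, in this order,
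\begin{equation}\label{eq:axioms}
S_h(\one)=\sJ(h),\qquad z\partial_\phi S_h(\phi')=S_h(\phi\bullet_h\phi'),\qquad z\partial_{p_j}\sJ=(p_j+z\vartheta_j)\sJ .
\end{equation}
We also use Givental's theorem that the cone contains $z$ times each of its tangent spaces. It holds for every target, as a formal consequence of the string, dilaton and topological recursion relations; see \cite[Theorem 1]{Gi04}, \cite[\S3.1]{Ts} and \cite[Appendix B]{CCIT09}. In our notation it says:
\begin{itemize}
\item[(R)] If $h\in\cH^0_+$ does not depend on $z$ and $\mathbf w\in\one+\cH_+^0$, then $S_h(\mathbf w)=J(q,\mathbf t,z)$ for some $\mathbf t\in\cH_+^0$.
\end{itemize}

\section{Geometry of rational curves with a vector field}\label{sec:curves}

For an untwisted prestable curve $(C,\star)$ of genus zero, put $\cT_C=\omega_C^\vee(-2\star)$. Let $\fV\to\fM_{0,1}$ be the stack of triples $(C,\star,v)$ with $v\in H^0(C,\cT_C)$. The fibre of $\cT_C$ at $\star$ is the cotangent line $\mathbb L$. So $\sigma=v|_\star$ is a section of $\mathbb L$ on $\fV$.

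Suppose that a subcurve $C'$, not containing $\star$, meets the rest of $C$ in a single node $p$. If we take $p$ as the marking of $C'$, then
\begin{equation}\label{eq:restrict}
\cT_C|_{C'}(-p)=\omega_{C'}^\vee(-2p)=\cT_{C'} .
\end{equation}
Call a component of $C$ an \emph{end} if it has exactly one special point. On an end we always put that point at $x=\infty$.

\begin{lemma}\label{lem:ends}
A section of $\cT_C$ is an arbitrary constant multiple of $\partial_x$ on each end, and it is zero on the other components. In particular, $\sigma\neq0$ if and only if $C$ is smooth and $v\ne0$.
\end{lemma}
\begin{proof}
This is clear if $C$ is smooth. Otherwise $\cT_C$ has negative degree on the component through $\star$, so $v$ vanishes there. Apply \eqref{eq:restrict} and induction to the subcurves attached to that component.
\end{proof}

Thus $\{\sigma\ne0\}=B\mathbb G_a$, where $\mathbb G_a$ is the group of translations. A \emph{comb} with $m\ge0$ teeth is a point of $\fV$ whose curve consists of a component $C_0\ni\star$ with $v=0$ and of ends $C_1,\dots,C_m$, attached to $C_0$, with $v\ne0$. For each $m$ the combs form a smooth irreducible locally closed substack of dimension $-2$.

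\begin{lemma}\label{lem:divisor}
The stack $\fV$ is a local complete intersection of pure dimension $-1$. The zero locus of $\sigma$ is a Cartier divisor. Its components are the closures of the loci of combs, and each has multiplicity one.
\end{lemma}
\begin{proof}
Since $\chi(\cT_C)=1$, the complex $R\pi_*\cT$ has locally the form $[\cO^{d+1}\to\cO^d]$. So $\fV$ is locally cut out by $d$ equations in a vector bundle of rank $d+1$ over $\fM_{0,1}$, and its components have dimension at least $-1$.

Curves with $e\ge1$ nodes form a locus of dimension $-2-e$. They have at most $e$ ends, with equality only if every component not containing $\star$ is an end. By Lemma \ref{lem:ends}, the complement of the combs in $\{\sigma=0\}$ therefore has dimension less than $-2$. Hence $\fV$ is a local complete intersection of dimension $-1$ in which $\{\sigma\neq0\}$ is dense. This proves everything but the multiplicities.

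For these, consider a deformation of a comb over an Artin local ring $R$. Choose a section $o_i$ through a smooth point of each tooth. The bundles $\cO(\star)$ and $\cO(o_i)$ have $h^0=2$ and $h^1=0$. So there is a function $x$ whose only pole is a simple one along $\star$. Likewise there are functions $y_i$ whose only pole is a simple one along $o_i$, with $y_i(\star)=0$. Put $x_i=x-x(o_i)$. The product $x_iy_i$ has no pole, so
\[
x_iy_i=\epsilon_i\in R .
\]
On the closed fibre, $x_i$ and $y_i$ are coordinates on the two branches at the $i$-th node, and each vanishes on the other branch. So $\epsilon_i$ is a smoothing parameter of this node, and $\eta_i=dx_i/x_i=-dy_i/y_i$ defines a section of $\omega(\star+o_i)$.

The contraction $\eta_i(v)$ is a section of $\cO(o_i-\star)$, so it equals $c_iy_i$ with $c_i\in R$. Here $c_i$ is a unit, since $v\neq0$ on $C_i$. Therefore
\[
dx(v)=x_i\,\eta_i(v)=c_i\epsilon_i\qquad(1\le i\le m).
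\]
The form $dx$ is a section of $\omega(2\star)$ that generates it along $\star$, so $dx(v)\in R$ is $\sigma$ up to a unit. Thus $\sigma=0$ holds exactly when all the nodes persist and $v$ vanishes on $C_0$. Near a comb, the divisor therefore equals the smooth substack of combs.
\end{proof}

Let $\C^*$ act on $\fV$ by scaling $v$. Give $\mathbb L$ the linearization pulled back from $\fM_{0,1}$, where the action is trivial, and put $\bar\psi_\star=c_1(\mathbb L)$. We fix the sign of the equivariant parameter $z$ so that $\sigma$ is an invariant section of a line bundle of class $\bar\psi_\star-z$.

Put $\fV^\tw=\fV\times_{\fM_{0,1}}\fM_{0,1}^\tw$. Let $\fD_m$ be the stack of objects of $\fV^\tw$ together with a decomposition $C=C_0\cup C_1\cup\dots\cup C_m$ into connected subcurves, such that $\star\in C_0$, the subcurves $C_1,\dots,C_m$ are attached to $C_0$ at distinct nodes, and $v|_{C_0}=0$. Let $r_i$ be the index of the $i$-th of these nodes. By \eqref{eq:restrict}, cutting the curve gives a map
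\begin{equation}\label{eq:cut}
\fD_m\longrightarrow\fM^\tw_{0,m+1}\times(\fV^\tw)^m .
\end{equation}
It is \'etale, since it forgets only the identifications of the marked gerbes \cite[\S5.1]{AGV}. In particular combs are dense in $\fD_m$. The forgetful map $gl:\fD_m\to\fV^\tw$ is finite, and it has degree $m!$ over the twisted combs with $m$ teeth.

By (V2), the pull-back of the locus of combs to $\fV^\tw$ has multiplicity $r_1\cdots r_m$. So Lemma \ref{lem:divisor} gives the equivariant relation
\begin{equation}\label{eq:universal}
(\bar\psi_\star-z)\cap[\fV^\tw]=\sum_{m\ge0}\frac1{m!}\,gl_*\big(r_1\cdots r_m[\fD_m]\big)
\end{equation}
on every invariant open substack of finite type.

\section{The master space}\label{sec:master}

\subsection{Construction of the master space}
\begin{definition}\label{def:M}
The stack $M_\beta$ parametrizes $(C,\star,v)\in\fV^\tw$ together with a representable map $f:C\to\fY$ of degree $\beta$, such that on each geometric fibre:
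\begin{enumerate}
\item $f$ sends every zero of the vector field $v\in H^0(\omega^\vee)$ into $Y$;
\item each component on which $f^*L_\theta$ has degree zero has at least three special points.
\end{enumerate}
\end{definition}

By Lemma \ref{lem:ends}, all special points are zeros of $v$. Every component contains a special point, so $f$ is a quasimap. Conditions (1) and (2) are open, so $M_\beta$ is algebraic and locally of finite type by (V3). Every curve has an end, so $M_0$ is empty.

\begin{proposition}\label{prop:proper}
$M_\beta$ is a proper Deligne--Mumford stack.
\end{proposition}
\begin{proof}
\emph{Step 1: derivatives along $v$.} Let $(\pi:C\to S,\star,v)$ be a family in $\fV^\tw$, and let $L$ be a line bundle on $C$. The sheaf $\omega_C(\star)$ is pulled back from the coarse curve, so $v$ defines a derivation of $\cO_C$, which vanishes along $\star$. Consider operators $\nabla:L\to L$ with
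\[
\nabla(\varphi e)=v(\varphi)e+\varphi\nabla e .
\]
They form a torsor under $\cO_C$, and $R\pi_*\cO_C=\cO_S$. So such an operator exists locally on $S$ and is unique up to adding a function on $S$. It acts on $L|_\star$ as multiplication by a function on $S$. Let $\nabla_v$ be the unique operator for which this function is zero. It is linear in $v$ and commutes with base change.

On a geometric fibre, the components with $v=0$, if there are any, form a connected curve through $\star$. There $\nabla_v$ is a constant, hence zero. On an end with $v=\partial_x$, write $L=\cO(e\cdot\infty)$. The operators $\nabla_v$ and $d/dx$ differ by a constant, and both act by zero on the fibre at $\infty$. So $\nabla_v=d/dx$ on that end. In particular, every section in the image of $\nabla_v$ vanishes at the zeros of $v$.

\emph{Step 2: removing the base points.} On an end, each $f_\rho$ is a polynomial in $x$. By Lemma \ref{lem:finite}, its degree is at most some $N$ that depends only on $\beta$. So the closed substack $M'\subset M_\beta$ defined by $\nabla_v^{N+1}f=0$ contains every geometric point. It suffices to show that $M'$ is proper and Deligne--Mumford.

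Let $f:C\to\fY$ be any map of degree $\beta$ with $\nabla_v^{N+1}f=0$, and put
\[
jf=(f,\nabla_vf,\dots,\nabla_v^Nf):C\longrightarrow[W^{\oplus(N+1)}/G].
\]
We claim that $(C,\star,v,f)$ lies in $M'$ if and only if $jf$ is a twisted stable map to $X_N$. This can be checked on geometric fibres.

At a zero of $v$ we have $jf=(f,0,\dots,0)$, which is semistable exactly when $f$ is. Any other point lies on an end with $v=\partial_x$. A nonzero polynomial of degree at most $N$ has a nonzero $N$-jet at every point. So the support of $jf$ at such a point contains the support of $f(\infty)$. Hence $jf$ lands in $X_N$ if and only if condition (1) holds. Representability depends only on the line bundles, which are the same for $f$ and $jf$. Finally, condition (2) is the stability of $jf$, because $L_\theta$ is ample. This proves the claim.

\emph{Step 3: the embedding.} By the claim, $M'$ is the stack of pairs consisting of a point $(C,\star,w_0,\dots,w_N)$ of $\cK=\cK_{0,1}(X_N,\beta)$ and a section $v$ of $\cT$ on the coarse curve, subject to
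\begin{equation}\label{eq:linear}
s(w_0)=0,\qquad\nabla_v(w_0,\dots,w_N)=(w_1,\dots,w_N,0).
\end{equation}
Sections of a vector bundle on the fibres of the universal curve are represented by a cone $\operatorname{Spec}\operatorname{Sym}\mathcal Q$ over $\cK$, with $\mathcal Q$ coherent (apply \cite[7.7.6]{EGA} on the coarse curve). So the first equation is a closed condition, and $v\mapsto\nabla_v(w_0,\dots,w_N)$ is a linear map between two such cones.

This linear map is injective on geometric fibres. Indeed, if $v\neq0$ were in its kernel, then all the $w_i$ would be constant on some end, contradicting stability. By Nakayama's lemma the dual map of coherent sheaves is surjective, so the map of cones is a closed immersion. The solution stack of the second equation is its base change along the section $(w_1,\dots,w_N,0)$. Therefore $M'\to\cK$ is a closed immersion, and (V1) finishes the proof.
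\end{proof}

By base change from (V3), the map $\nu:M_\beta\to\fV^\tw$ has a perfect relative obstruction theory. The group $\C^*$ acts on $M_\beta$ by scaling $v$ alone. So this obstruction theory is equivariant, and $ev_\star:M_\beta\to\IY$ is invariant. We define
\[
[M_\beta]^\vir=\nu^![\fV^\tw]\in A^{\C^*}_*(M_\beta),\qquad
\kappa_\beta=(\widetilde{ev_\star})_*[M_\beta]^\vir\in H[z].
\]
Proposition \ref{prop:proper} is what makes $\kappa_\beta$ well defined as a polynomial in $z$.

\subsection{$\C^*$-action and fixed locus}
Let $\beta\ne0$, and let $M_\beta^\circ\subset M_\beta$ be the open substack $\{\sigma\ne0\}$. There $C=\PP_{a,1}$ and $v=\partial_x$. The generator of the isotropy group at $\infty$ maps to $g_\beta$, so representability means that $a$ is the order of $g_\beta$.

Let $U$ be the space of tuples of polynomials $f_\rho(x)$, with $\deg f_\rho\le\beta_\rho$, whose coefficients $w_\rho$ of $x^{\beta_\rho}$ form a point $w\in Z_\beta^{ss}$. Then
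\[
M_\beta^\circ=\{s(f)=0\}\subset[U/(G\times\mathbb G_a)],
\]
where $\mathbb G_a$ acts by translation. The $\C^*$-action is induced by $f(x)\mapsto f(\lambda x)$.

Since $\beta_\theta>0$, each $w\in Z^{ss}_\beta$ has some $w_\rho\ne0$ with $\beta_\rho\ge1$. Where this $w_\rho$ is nonzero, a unique translation kills the coefficient of $x^{\beta_\rho-1}$ in $f_\rho$. So $[U/(G\times\mathbb G_a)]$ is an affine bundle over $[Z_\beta^{ss}/G]$, and these normalizations identify it locally with a vector bundle. In particular (V5) applies to $M_\beta^\circ$.

Pass to the $a$-fold cover of $\C^*$ and compose with the action of $(\lambda^{-\beta_{\pi_j}})_j\in G$. Then $\lambda$ multiplies the coefficient of $x^d$ in $f_\rho$ by $\lambda^{d-\beta_\rho}$. So it fixes the base $[Z_\beta^{ss}/G]$ and has nonzero weights on the fibres. The fixed locus therefore consists of the monomial maps $f_\rho=w_\rho x^{\beta_\rho}$. For these, $s_b(f)=s_b(w)x^{\beta_{\tau_b}}$. So the fixed locus of $M_\beta^\circ$ is
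\[
F_\beta=[Y_\beta^{ss}/G].
\]
It is proper, hence closed in $M_\beta$.

\subsection{Localization analysis}\label{sec:loc}
\begin{lemma}\label{lem:fixed}
We have $(\widetilde{ev_\star})_*\big([F_\beta]^\vir/e(N^\vir)\big)=z\,\mathbb I_\beta(z)$.
\end{lemma}
\begin{proof}
On $F_\beta\times\PP_{a,1}$ we have $f^*L_\chi=L_\chi\boxtimes\cO(\beta_\chi\cdot\infty)$. Its weight at $\infty$ is zero, because $ev_\star$ is invariant. Since $\sigma\ne0$, we have $\bar\psi_\star=z$ on $F_\beta$; that is, $1/x$ has weight $z$. So the monomial $x^d$ spans a summand of $R^0\pi_*f^*L_\chi$ or $R^1\pi_*f^*L_\chi$ with first Chern class
\[
D_\chi+(\beta_\chi-d)z .
\]
It follows that the moving part of $R\pi_*f^*L_\chi$ has Euler class $\Gamma_\chi$. The fixed part is $L_\chi$ if $\beta_\chi\in\Z_{\ge0}$, and it is zero otherwise.

The virtual tangent complex of $M^\circ_\beta$ is built from $R\pi_*f^*\mathbb T$ and the tangent complex of $B\mathbb G_a$. The latter is the line spanned by $\partial_x$, of weight $z$, in degree $-1$. Hence
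\[
\frac1{e(N^\vir)}=z\cdot\frac{\prod_b\Gamma_{\tau_b}}{\prod_\rho\Gamma_\rho}.
\]

The unknowns of weight zero are the $w_\rho$, and the equations of weight zero are $s_{\ge0}(w)=0$. So the fixed part of the obstruction theory is that of the zero locus of $s_{\ge0}$ in $[Z_\beta^{ss}/G]$, with tangent complex
\[
\mathfrak g\otimes\cO\longrightarrow\bigoplus_{\beta_\rho\in\Z_{\ge0}}L_\rho\xrightarrow{\ ds_{\ge0}\ }E_{\ge0}.
\]
Thus $[F_\beta]^\vir=s^!_{E_{\ge0},\mathrm{loc}}[Z_\beta^{ss}/G]$. The evaluation map sends $F_\beta$ onto $[Y_\beta^{ss}/(G/\langle g_\beta\rangle)]\subset\bar I_{g_\beta}Y$ with degree $1/a$. This cancels the factor $\mathbf r=a$, so $(\widetilde{ev_\star})_*[F_\beta]^\vir=\xi_\beta$.
\end{proof}

\section{The relation from the boundary divisor}\label{sec:rel}

\subsection{The boundary cycle}
Put $B_m=M_\beta\times_{\fV^\tw}\fD_m$, and write $gl$ also for the finite map $B_m\to M_\beta$. Only finitely many $B_m$ are nonempty, and their images cover $M_\beta\setminus M_\beta^\circ$. Applying $\nu^!$ to \eqref{eq:universal} gives
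\begin{equation}\label{eq:boundary}
(\bar\psi_\star-z)\cap[M_\beta]^\vir=\sum_m\frac1{m!}\,gl_*b_m,\qquad b_m=r_1\cdots r_m\,\nu^![\fD_m].
\end{equation}

Consider a point of $B_m$. Since $v=0$ on $C_0$, Definition \ref{def:M} says there that $f|_{C_0}$ is a twisted stable map to $Y$. On $C_i$, for $i\ge1$, it says that the restriction is a point of some $M_{\beta_i}$, so $\beta_i\neq0$. All the nodes map into $Y$, so these maps glue as in \cite[\S5.2]{AGV}:
\[
B_m=\coprod_{\beta_0+\dots+\beta_m=\beta}\cK_{0,m+1}(Y,\beta_0)\times_{(\IY)^m}\prod_{i=1}^mM_{\beta_i}.
\]
The fibre product is taken along $\Delta=(\mathrm{id},\iota)^m$. Let $pr$ be the projection to the first factor.

\begin{lemma}\label{lem:split}
On the part of $B_m$ indexed by $(\beta_0,\dots,\beta_m)$, we have
\[
pr_*b_m=\prod_{i=1}^mev_i^*\kappa_{\beta_i}\cap[\cK_{0,m+1}(Y,\beta_0)]^\vir .
\]
\end{lemma}
\begin{proof}
At a node, the part of $T_Y$ fixed by the isotropy group is the tangent space of $\IY$. So normalizing the $m$ nodes gives an equivariant exact triangle
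\[
R\pi_*f^*\mathbb T\longrightarrow\bigoplus_{i=0}^mR\pi_*(f|_{C_i})^*\mathbb T\longrightarrow\bigoplus_{i=1}^mev_i^*T_{\IY}.
\]
The last term is the normal bundle of $\Delta$. This is the compatibility of obstruction theories used for the splitting axiom \cite[\S5.3]{AGV}. Base points do not affect it, since they avoid the nodes. The map \eqref{eq:cut} is \'etale, so $[\fD_m]$ is the pull-back of $[\fM_{0,m+1}^\tw]\times[\fV^\tw]^m$. Functoriality in (V4) now gives
\[
\nu^![\fD_m]=\Delta^!\Big([\cK_{0,m+1}(Y,\beta_0)]^\vir\times\prod_{i=1}^m[M_{\beta_i}]^\vir\Big).
\]
Push this forward by $pr$. The $i$-th factor contributes $ev_i^*\big(\iota_*(ev_\star)_*[M_{\beta_i}]^\vir\big)$, and $r_i$ times this class is $ev_i^*\kappa_{\beta_i}$.
\end{proof}

\begin{proposition}\label{prop:key}
Identity \eqref{eq:key} holds for every nonzero $\beta\in\Eff$.
\end{proposition}
\begin{proof}
Work in $A_*^{\C^*}(M_\beta)[z^{-1}]$, and put
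\[
\gamma=\frac{[F_\beta]^\vir}{e(N^\vir)}-[M_\beta]^\vir .
\]
By (V5), $\gamma$ restricts to zero on $M_\beta^\circ$. By excision it comes from the complement, and hence from the finite cover $\coprod B_m$ of the complement. On $B_m$ the class $\bar\psi_\star$ is pulled back from the spaces $\cK_{0,m+1}(Y,\beta_0)$, with trivial action and trivial linearization. So it is nilpotent there, and a power of $\bar\psi_\star$ kills $\gamma$.

On $F_\beta$ we have $\bar\psi_\star=z$. So \eqref{eq:boundary} gives $(z-\bar\psi_\star)\gamma=\sum_m gl_*b_m/m!$. Multiplying by $\sum_{d\ge0}\bar\psi_\star^d/z^{d+1}$, we obtain
\[
\gamma=\sum_m\frac1{m!}\,gl_*\Big(\frac{b_m}{z-\bar\psi_\star}\Big).
\]
Apply $(\widetilde{ev_\star})_*$. By Lemma \ref{lem:fixed}, the left side becomes $z\mathbb I_\beta-\kappa_\beta$. By Lemma \ref{lem:split}, the right side becomes the sum in \eqref{eq:key}.
\end{proof}

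\subsection{Proof of the Main Theorem}\label{sec:proof}
\begin{proof}[Proof of Theorem \ref{thm:kappa}]
Proposition \ref{prop:key} says that $\mathbb I(q,0,z)=\sJ(\kappa^{(0)})$ for $\kappa^{(0)}=\sum_{\beta\ne0}q^\beta\kappa_\beta$. It remains to introduce $t$. Put
\[
\mathcal D_j=p_j+z\vartheta_j,\qquad\Phi=\sum_it_i\,u_i(\mathcal D_1,\dots,\mathcal D_k),\qquad\mathcal E=\sum_it_i\partial_{t_i}.
\]
By \eqref{eq:I} we have $z\mathcal E\,\mathbb I=\Phi\,\mathbb I$. Since $\Phi$ raises the degree in $t$ by one, a solution of this equation is determined by its value at $t=0$.

For $\kappa\in\cH_+^0$, define $S_\kappa$ and $\bullet_\kappa$ by substituting $h=\kappa$. The chain rule and \eqref{eq:axioms} give
\[
\mathcal D_j\circ S_\kappa=S_\kappa\circ A_j,\qquad A_j=z\vartheta_j+(p_j+\vartheta_j\kappa)\bullet_\kappa .
\]
The operators $A_j$ preserve $\cH_+$. They commute with each other, because $S_\kappa$ is injective. As $\sJ(\kappa)=S_\kappa(\one)$, we get
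\[
\Phi\,\sJ(\kappa)=S_\kappa(V(\kappa)),\qquad V(\kappa)=\sum_it_i\,u_i(A_1,\dots,A_k)\one\in\cH^0_+ .
\]
The part of $V(\kappa)$ of degree $d$ in $t$ depends only on the parts of $\kappa$ of degree less than $d$. So the equation $\mathcal E\kappa=V(\kappa)$ has a unique solution $\kappa\in\cH_+^0$ with $\kappa|_{t=0}=\kappa^{(0)}$. For this solution,
\[
z\mathcal E\,\sJ(\kappa)=S_\kappa(\mathcal E\kappa)=\Phi\,\sJ(\kappa).
\]
Thus $\sJ(\kappa)$ and $\mathbb I$ solve the same equation and agree at $t=0$, so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $\kappa=h+z\zeta$ with $h,\zeta\in\cH_+^0$ and $h$ independent of $z$. Taylor's formula gives
\[
\mathbb I(q,t,z)=\sJ(h+z\zeta)=\sum_{d\ge0}\frac1{d!}\sum_{\alpha_1,\dots,\alpha_d}\zeta^{\alpha_1}\cdots\zeta^{\alpha_d}\,\big(z\partial_{\phi_{\alpha_1}}\cdots z\partial_{\phi_{\alpha_d}}\sJ\big)(h),
\]
and the sum converges in the $(q,t)$-adic topology. By \eqref{eq:axioms} we have $\sJ=S_h(\one)$ and $z\partial_\phi\circ S_h=S_h\circ(z\partial_\phi+\phi\,\bullet_h)$. So the sum equals $S_h(\mathbf w)$ for some $\mathbf w\in\one+\cH_+^0$. By (R), $\mathbb I(q,t,z)=J(q,\mathbf t,z)$ for some $\mathbf t\in\cH^0_+$. Multiply by $z$ and compare the nonnegative powers of $z$. This gives $\mathbf t=\mu$.
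\end{proof}

\section{An example}\label{sec:ex}
We check the factor $r_1\cdots r_m/m!$ in a case where $M_\beta$ can be described by hand. Let $G=(\C^*)^2$ act on $\C^2$ with weights $\rho_1=(2,1)$ and $\rho_2=(0,1)$. Take $\theta=\rho_1+\rho_2$ and no equations. Then $Y=B\mu_2$. Let $\beta$ be the degree with $\beta_{\rho_1}=0$ and $\beta_{\rho_2}=1$. Then $M_\beta=B\mu_2$, and $\kappa_\beta=\one_{-1}$ is the unit of the twisted sector.

The space $M_{2\beta}$ is an unobstructed curve with generic stabilizer $\mu_2$, so $\kappa_{2\beta}=0$ for dimension reasons. Its open part consists of the maps $f=(1,x^2+u)$ with $u\in\C$. Its one boundary point is a comb with two teeth, attached at nodes of index $2$. Here $B_2=(B\mu_2)^3$, so \eqref{eq:boundary} predicts
\[
\int_{M_{2\beta}}\bar\psi_\star=\frac{2\cdot2}{2!}\cdot\frac18=\frac14 .
\]
To see this directly, note that the squared difference of the two zeros of $f_{\rho_2}$ is a section of $\mathbb L^{\otimes2}$. It is nonzero at the comb and has a simple zero at $u=0$, which is a point $B\mu_2$. So $2\int\bar\psi_\star=1/2$, as predicted. Since $\int_Y\one=1/2$, the right side of \eqref{eq:key} is $\one/(2z)$. This agrees with $z\mathbb I_{2\beta}=z\cdot\one/(2z^2)$.

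\end{document}
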